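\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Universal Bose Gases Near Resonance:\\
Sum Rules, Equation of State and Lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the equation of state and the real-time decay of upper branch Bose
gases in $d=4-\epsilon$ dimensions. For scattering lengths of either sign, the
pressure through next-to-leading order is a single moment of the growth rates of
unstable modes. These rates obey two sum rules that exclude a stable upper branch.
At resonance the chemical potential is
$\epsilon^{2/d}\epsilon_F\sqrt{2/3}\,(1+0.4722\epsilon-1.0334\,i\epsilon+\cdots)$,
with $\epsilon_F$ the Fermi energy, which revises the known imaginary coefficient.
To all orders in $\epsilon$ it is tied to the lower branch by
$\mu_+=-e^{-i\pi\epsilon/d}\mu_-^*$. The lifetime is asymptotically
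$1.366\,\epsilon^{-1/2}\ln(1/\epsilon)/\epsilon_F$, parametrically shorter than the
previously predicted $\epsilon^{-3/2}/\epsilon_F$. We locate the density at which
the usual relation between the lifetime and ${\rm Im}\,\mu$ fails, and discuss the
consequences for proposed long-lived gases in two and three dimensions.
\end{abstract}
\maketitle

Feshbach resonances have made it possible to drive Bose condensates far out of the
dilute regime~\cite{Papp08,Navon11,Makotyn14,Eigen18}. The state probed in these
experiments, the \emph{upper branch}, is not a ground state, since atoms can
recombine into dimers. A theory of it has to answer two questions: what is the
equation of state, and for how long does the state exist? At small scattering
lengths the Lee-Huang-Yang theory~\cite{LHY} and the three-body loss rate answer
them separately. Near resonance both are many-body questions, and in three
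dimensions there is no small parameter with which to address them.

A controlled approach is available near four dimensions, where resonant atoms
couple weakly to point-like dimers~\cite{Nussinov,Nishida06}. Jiang, Liu, Semenoff
and Zhou~\cite{JLSZ} applied it to bosons and obtained, at resonance,
$\mu=\epsilon^{2/d}\epsilon_F\sqrt{2/3}\,(1+0.474\epsilon-1.217\,i\epsilon)$ and
$n_0/n=\frac23(1+0.0877\epsilon)$. They identified the lifetime with
$|{\rm Im}\,\mu|^{-1}\propto\epsilon^{-3/2}$. Jiang, Maki and Zhou~\cite{JMZ} later
used the same identification to propose long-lived resonant gases with modified
dispersions in two and three dimensions. To our knowledge these are the most
complete controlled results on the problem.

In this Letter we go beyond them in three ways. We replace the implicit
self-consistent equations by an explicit formula for the pressure,
Eq.~\eqref{P}, which covers both sides of the resonance and leads to the revised
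coefficients in Eq.~\eqref{universal}. We show that the expansion is finite at
every order, and derive an all-orders relation between the two branches,
Eq.~\eqref{dual}. Finally, we solve for the decay in real time and obtain the
lifetime, Eq.~\eqref{tau}. It is shorter than $|{\rm Im}\,\mu|^{-1}$ by a factor of
order $\epsilon\ln(1/\epsilon)$. As in Refs.~\cite{Nishida06,JLSZ}, we work order
by order in dimensional regularization and make no claim about convergence.

Several of our ingredients have a history. Coupled atomic and molecular condensates
were studied in Ref.~\cite{Timmermans}, and their dynamical instabilities were found
in phenomenological three-dimensional models~\cite{Kostrun,Sahlberg}.
Bose-stimulated recombination was proposed in Ref.~\cite{Laser}. In relativistic
field theory, Weinberg and Wu~\cite{WW} explained the imaginary part of an effective
potential in terms of growing modes. What we add is the spectral representation and
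its sum rules, the relation between the branches, and controlled values for the
lifetime and for the onset of stimulated decay.

We set $\hbar$ and the atomic mass to unity and write $\kappa=1-\epsilon/2$. With
\begin{equation}
\int\!\frac{d^dk}{(2\pi)^d}\frac1{k^2+\zeta}=-c_d\,\zeta^\kappa,\quad
c_d=-\frac{\Gamma(-\kappa)}{(4\pi)^{d/2}}\simeq\frac1{8\pi^2\epsilon},
\label{dimreg}
\end{equation}
a contact interaction of strength $g_2$ has the two-body $T$-matrix
$T^{-1}=g_2^{-1}-c_d(q^2/4-E-i0)^\kappa$. For $g_2>0$ there is a dimer of binding
energy $E_B$, with $g_2^{-1}=c_dE_B^\kappa$. Following Nishida and
Son~\cite{Nishida06}, we decouple the interaction by a dimer field $\phi$ and add
and subtract its kinetic term:
\begin{align}
{\cal L}={}&\psi^\dagger\Big(i\partial_t+\frac{\nabla^2}2+\mu\Big)\psi
+\phi^\dagger\Big(i\partial_t+\frac{\nabla^2}4+\nu\mu\Big)\phi\nonumber\\
&-\frac g2(\phi^\dagger\psi^2+{\rm h.c.})+{\cal L}_{\rm ct},\nonumber\\
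{\cal L}_{\rm ct}={}&-\phi^\dagger\Big(i\partial_t+\frac{\nabla^2}4+2\mu\Big)\phi .
\label{L}
\end{align}
Here $g^2=2(2\mu)^{\epsilon/2}/c_d\simeq16\pi^2\epsilon$ and
$\nu=2+g^2/(2g_2\mu)$. Eliminating $\phi$ returns the contact interaction exactly.
The only ultraviolet divergence is the pole of the two-atom bubble, and
${\cal L}_{\rm ct}$ cancels it~\cite{counting}. Each loop then costs one power of
$\epsilon$ at fixed $\nu$.

To obtain the density $n_0$ of condensed atoms, we give the zero mode of $\psi$ its
own chemical potential $u\mu$. Then $n_0=\mu^{-1}\partial P/\partial u$ at $u=1$,
where $P$ is the pressure. Without ${\cal L}_{\rm ct}$, the uniform stationary
point of Eq.~\eqref{L} is
\begin{equation}
g\phi_0=u\mu,\qquad g^2\psi_0^2=2u\nu\mu^2 .
\label{saddle}
\end{equation}
At leading order, $n=2(\nu+1)\mu^2/g^2$ and $n_0/n=\nu/(\nu+1)$. The upper branch
has $\mu>0$ and $\nu>0$. The dilute limit is $\nu\to\infty$, resonance is $\nu=2$,
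and $0<\nu<2$ corresponds to negative scattering lengths.

Let $a_{\bf k}$ and $b_{\bf k}$ be the fluctuations of $\psi$ and $\phi$, and let
$v=(a_{\bf k},b_{\bf k},a^\dagger_{-\bf k},b^\dagger_{-\bf k})^T$. The linearized
equation of motion is
\begin{equation}
i\partial_tv=\mu\,\sigma(zK+Q)v,\quad
Q=\begin{pmatrix}-1&\alpha&u&0\\ \alpha&-\nu&0&0\\ u&0&-1&\alpha\\
0&0&\alpha&-\nu\end{pmatrix},
\label{BdG}
\end{equation}
with $z=k^2/2\mu$, $\alpha^2=2u\nu$, $\sigma={\rm diag}(1,1,-1,-1)$ and
$K={\rm diag}(1,\frac12,1,\frac12)$. The frequencies $\omega=\mu w$ solve
$w^4-Rw^2+W/4=0$, where
\begin{align}
R&=(z-1)^2-u^2+4u\nu+(z/2-\nu)^2,\nonumber\\
W&=4\prod_\pm\big[(z-1\pm u)(z/2-\nu)-2u\nu\big].
\label{RW}
\end{align}

The key step is to let $z$ be complex. An eigenvector $r$ satisfies
$(zK+Q)r=w\sigma r$. Since $Q$ is Hermitian,
\begin{equation}
{\rm Im}\,z\;r^\dagger Kr={\rm Im}\,w\;r^\dagger\sigma r .
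\label{Krein}
\end{equation}
Because $K>0$, no root is real when ${\rm Im}\,z\ne0$. At large $|z|$ the roots are
close to $\pm z$ and $\pm z/2$. By continuity, exactly two roots lie in the same
half plane as $z$, and they are the ones of positive norm $r^\dagger\sigma r$.
Their sum $S(z)$ is therefore analytic off the real axis and continuous up to it
from either side. Second-order perturbation theory in the entries $u$ of $Q$, which
alone connect the two signs of the norm, gives
\begin{equation}
S(z)=\frac{3z}2-1-\nu-\frac{u^2}{2(z-1)}+O(z^{-3}).
\label{largez}
\end{equation}
Cauchy's theorem now yields
\begin{align}
S(z)&=\frac{3z}2-1-\nu+\int\frac{\rho(x)\,dx}{x-z},\nonumber\\
\rho(x)&=\frac1\pi\Big|{\rm Im}\sqrt{R(x)-\sqrt{W(x)}}\Big| .
\label{spectral}
\end{align}
Here $\pi\rho(x)={\rm Im}\,S(x+i0)$ is the sum of the positive imaginary parts of
the roots at $z=x$. It vanishes for large $|x|$, where all roots are real. For
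$x>0$, $\pi\mu\rho$ is the total growth rate of the modes with kinetic energy
$x\mu$. Comparing Eqs.~\eqref{largez} and \eqref{spectral}, we find the sum rules
\begin{equation}
\int\rho\,dx=\int x\rho\,dx=\frac{u^2}2 .
\label{sumrule}
\end{equation}
The second one implies $\int_0^\infty x\rho\,dx\ge\frac12$ at $u=1$. Thus, for every
fixed $\nu$, the upper branch has modes that grow at a rate of order $\mu$, with no
factor of $\epsilon$.

The same function $\rho$ gives the equation of state. Evaluating Eq.~\eqref{L},
including ${\cal L}_{\rm ct}$, on Eq.~\eqref{saddle} contributes
$(\nu-2)u^2\mu^3/g^2=u^2\mu^2/2g_2$ to the pressure. The zero-point energy per
momentum is $\frac\mu2[S(z-i0)-3z/2+1+\nu]$, where $-i0$ is the Feynman
prescription. Inserting Eq.~\eqref{spectral} and integrating with
Eq.~\eqref{dimreg}, we obtain
\begin{equation}
P=\frac{u^2\mu^2}{2g_2}-c_d\,\mu^2\!\int\!\rho(x)\,(-2\mu x-i0)^\kappa dx+\cdots .
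\label{P}
\end{equation}
By the second sum rule, the pole of the integral cancels against
${\cal L}_{\rm ct}$, leaving
\begin{gather}
P=\frac{\mu^3}{g^2}\big[\nu u^2-2\epsilon(L-i\Pi)+O(\epsilon^2)\big],\nonumber\\
L=\int\rho\,x\ln|x|\,dx,\qquad \Pi=\pi\int_0^\infty\!\rho\,x\,dx .
\label{Pexp}
\end{gather}
The shift of the stationary point enters only at the next order. Together with
$n=\partial P/\partial\mu$, this is the solution for all $\nu>0$. From here on
$u=1$.

We consider the dilute limit first. Let $\eta=2\mu/E_B\simeq2/\nu\ll1$, with
$\epsilon|\ln\eta|\ll1$. For $x$ of order unity, $\pi\rho\to\sqrt{-x(x+2)}$ on
$-2<x<0$. This part of Eq.~\eqref{P} is the Lee-Huang-Yang term; evaluated at $d=3$
it gives the known value $-8\mu^{5/2}/15\pi^2$. For $x>0$ we set $y=3x/2-\nu-1$ and
use the identity
\begin{equation}
R^2-W=\big[y(x/2+\nu-1)-1\big]^2+8\nu(y^2-1).
\end{equation}
It shows that there is a narrow band at $x\simeq2\nu/3$ in which
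$(\pi\rho)^2\simeq9\eta/4-y^2$. In this band an atom and a dimer of opposite momenta
are created with amplitude $\lambda=\frac34\mu\sqrt\eta$ and detuning
$\Delta=\mu y$. This is three-body recombination. The band gives $\Pi=\pi$ and
${\rm Im}\,\mu=-\frac{3\pi}2\epsilon\eta\mu$, in agreement with Ref.~\cite{JLSZ}.
A second band, at $x\simeq2\nu$, has growth rates of order $\eta\mu$ and is
subleading.

Whether ${\rm Im}\,\mu$ is a loss rate depends on how fast collisions remove the
products from the band. To leading order, the atom and the dimer scatter off the
condensate at the rates~\cite{rates}
\begin{equation}
\Gamma_a=\frac{3\pi}8\epsilon\mu,\qquad
\Gamma_b=72\pi\Big(\frac8{\sqrt{63}}-1\Big)\epsilon\mu .
\label{Gab}
\end{equation}
The final states form a continuum of width $E_B$, so the damping is Markovian. With
$\bar\Gamma=\Gamma_a+\Gamma_b$, the stationary production rate $j$ in one pair of
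modes obeys $j=\lambda^2\bar\Gamma(1+N_a+N_b)/(\Delta^2+\bar\Gamma^2/4)$, where the
occupations are $N_{a,b}=j/\Gamma_{a,b}$. Solving for $j$ gives
$\int j\,d\Delta=2\pi\lambda^2(1-4\lambda^2/\Gamma_a\Gamma_b)^{-1/2}$. The
golden-rule rate is thus multiplied by $(1-\eta/\eta_c)^{-1/2}$, with
\begin{equation}
\eta_c=12\pi^2\Big(\frac8{\sqrt{63}}-1\Big)\epsilon^2=0.936\,\epsilon^2 .
\label{etac}
\end{equation}
Hence ${\rm Im}\,\mu$ gives the recombination rate only for $\eta\ll\epsilon^2$. For
$\eta>\eta_c$, which is still deep in the dilute regime, there is no stationary
solution and the products multiply exponentially.

We now come to resonance, $\nu=2$, where
\begin{equation}
R=\tfrac54x^2-4x+12,\qquad W=x(x-6)(x^2-4x-8).
\end{equation}
Here $R>0$, and $R^2-W=\frac9{16}x^4+30x^2-144x+144$ is convex. The support of
$\rho$ therefore consists of three bands. Bands 0 and II are the intervals
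$(2-2\sqrt3,0)$ and $(2+2\sqrt3,6)$, where $W<0$. Band I is $(1.46536,2.63547)$,
where $W>R^2$. Table~\ref{tab} lists their moments, with a prime denoting
$\partial/\partial u$. They were evaluated by hand with a four-point
quadrature~\cite{quadrature}, whose accuracy is checked by the sum rules.

\begin{table}[t]
\caption{Moments of $\rho$ at resonance. Equation~\eqref{sumrule} requires the
totals in the first, second and fourth numerical columns to be $\frac12$, $\frac12$
and $1$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrrrrr}
Band&$\int\rho$&$\int x\rho$&$L$&$\int x\rho'$&$L'$\\ \hline
0&0.21675&$-0.15788$&0.02770&$-0.55017$&$-0.13649$\\
I&0.26226&0.53757&0.39134&1.18917&0.89245\\
II&0.02099&0.12031&0.21009&0.36100&0.65786\\ \hline
Total&0.50000&0.50000&0.62913&1.00000&1.41382
\end{tabular}
\end{ruledtabular}
\end{table}

The table gives $\Pi=2.0668$ and $\Pi'=4.8700$. By scale invariance,
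$n=(1+d/2)P/\mu$. We define $\epsilon_F$ by
$n=2(\epsilon_F/2\pi)^{d/2}/\Gamma(1+d/2)$, the convention that reproduces the
leading term of Ref.~\cite{JLSZ}. Equation~\eqref{Pexp} then gives
\begin{align*}
\Big(\frac{\mu}{\epsilon_F}\Big)^{d/2}&=\frac{2\epsilon}3
\Big[1+\epsilon\Big(\frac5{12}+L-i\Pi\Big)\Big],\\
\frac{n_0}n&=\frac23\Big[1+\epsilon\Big(\frac16+L-i\Pi-\frac{L'-i\Pi'}2\Big)\Big],
\end{align*}
or, up to relative corrections of order $\epsilon^2$,
\begin{align}
\mu&=\epsilon^{2/d}\epsilon_F\sqrt{\tfrac23}\,
(1+0.4722\,\epsilon-1.0334\,i\epsilon),\nonumber\\
n_0&=\tfrac23n\,(1+0.0889\,\epsilon+0.3682\,i\epsilon).
\label{universal}
\end{align}
The real coefficients differ from those of Ref.~\cite{JLSZ} by less than $0.002$.
The larger difference in ${\rm Im}\,\mu$ has a definite origin. That work keeps
$n_0$ real and retains only the real part of the number equation. With the same
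prescription we obtain $\Pi'/4=1.2175$, which is its value. However, the discarded
imaginary part is of the same order as the retained one. It is Eq.~\eqref{universal}
that satisfies $\mu=dE/dN$ for the complex energy $E$ of $N$ atoms.

One may worry that higher orders are singular, since frequencies coalesce at the
band edges and the Bogoliubov amplitudes diverge there. To see that they are not,
multiply all kinetic energies by $e^{-i\theta}$ with $0<\theta<\pi$. The limit
$\theta\to0$ is the Feynman prescription. By Eq.~\eqref{Krein}, for $k\ne0$ the two
positive-norm frequencies lie strictly in the lower half plane, and the projector
onto them is regular. Every energy denominator of a vacuum diagram is a sum of such
frequencies, so it can vanish only if all the momenta in it vanish. At $k=0$ one of
the two frequencies is zero and the other has modulus $\mu\sqrt{\nu^2+4\nu}$. All
the quanta must then be phonons, for which $w\propto e^{-i\theta/2}k$. At large $k$
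the frequencies are $w\simeq z$ and $z/2$.

The denominators thus obey the same bounds as in a stable superfluid. Ultraviolet
poles are removed by ${\cal L}_{\rm ct}$. Infrared divergences cancel in the
pressure as usual~\cite{HP}, through Ward identities that hold for any $\theta$.
Each diagram is analytic and homogeneous in the factor multiplying the kinetic
energy, so each loop supplies a phase $e^{i\theta d/2}$. Let us also take
$g^2\to g^2e^{-i\theta d/2}$ at fixed $\nu$, which preserves the cancellation of
the pole. A diagram with $\ell$ loops carries $g^{2\ell-2}$, so every term of the
pressure acquires the same phase,
\begin{equation}
P_\theta=e^{i\theta d/2}P .
\label{Ptheta}
\end{equation}
The limit $\theta\to0$ therefore exists term by term, and $g^2P/\mu^3$ is a series
in integer powers of $\epsilon$ with finite coefficients.

The other end of the rotation is also physical. At resonance, Eq.~\eqref{saddle}
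has a solution with negative chemical potential, the uniform \emph{lower branch}.
Moreover, $g$ can be scaled out of the full Lagrangian. At $\theta=\pi$ the
Hamiltonian is then minus that of the lower branch at chemical potential $-\mu$.
Reversing the sign of a Hamiltonian sends its complex energy $E$ to $-E^*$, so
$P_\pi=-P_-(-\mu)^*$. Equation~\eqref{Ptheta} gives
$P_+(\mu)=-e^{i\pi\epsilon/2}P_-(-\mu)^*$, where $+$ labels the upper branch. Both
pressures scale as $|\mu|^{1+d/2}$, and at equal densities we find
\begin{equation}
\mu_+=-e^{-i\pi\epsilon/d}\,\mu_-^*
\label{dual}
\end{equation}
to all orders in $\epsilon$. In particular $|\mu_+|=|\mu_-|$. At first order,
Eq.~\eqref{dual} is the second sum rule in another form. Indeed
$1.0334=\pi/4+0.2480$, and the last number comes from band 0, which describes the
unstable modes of the lower branch.

We turn to the lifetime, denoting by $\mu$ its real leading-order value. In band I
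the frequencies are $\pm\Omega_k\pm i\gamma_k$ with $4\gamma_k^2=\mu^2(\sqrt W-R)$.
The maximum of $\sqrt W-R$ is $0.80334$, at $x_*=2.048$. The largest growth rate is
thus
\begin{equation}
\gamma=0.4481\,\mu ,
\label{gamma}
\end{equation}
while band II reaches only $0.16\,\mu$. Let $r$ be the unit eigenvector for
$\Omega_k+i\gamma_k$. Equation~\eqref{Krein} gives $r^\dagger\sigma r=0$, and
$s=|r^T\sigma r|$ is nonzero because the eigenvalue is simple. The operators
$X_+=r^T\sigma v$ and $X_-=r^\dagger\sigma v$ satisfy
\begin{gather}
X_\pm(t)=e^{-i\Omega_kt\pm\gamma_kt}X_\pm(0),\nonumber\\
[X_\pm,X_\pm^\dagger]=0,\qquad \big|[X_+,X_-^\dagger]\big|=s .
\label{X}
\end{gather}

If band I is initially empty, then
$\langle X_+^\dagger X_+\rangle=\frac12e^{2\gamma_kt}$. The growing part of $v$ is
$rX_+/(r^T\sigma r)$, plus its partner at frequency $-\Omega_k+i\gamma_k$. Cross
terms between the two dephase upon integration over $k$. Counting a dimer as two
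atoms, the occupation of momentum ${\bf k}$ is $(2-p)e^{2\gamma_kt}/2s^2$, where
$p=|r_1|^2+|r_3|^2$. The number of modes per atom is
$n^{-1}d^4k/(2\pi)^4=\frac23\epsilon\,x\,dx$. Laplace's method~\cite{vector} then
gives the fraction of atoms that have left the two condensates,
\begin{equation}
f(t)\simeq1.7\,\epsilon\,\frac{e^{2\gamma t}}{\sqrt{\mu t}},\qquad \mu t\gg1 .
\label{f}
\end{equation}

Nonlinear terms cannot stop this growth while $f$ is small. To show this we adapt a
standard iteration for unstable flows~\cite{Grenier}. Take a Gaussian initial state
that is empty in the unstable bands and is the Bogoliubov vacuum elsewhere. In units
of the condensate amplitudes, the equations of motion are quadratic with
coefficients of order $\mu$. Iterating them produces trees of retarded propagators,
each bounded by $Ce^{\gamma(t-t')}$ uniformly in $k$. Each Wick contraction of two
linear fields has its own momentum integral, of order at most $A(t_1)A(t_2)$, where
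$A^2(t)=\epsilon e^{2\gamma t}/\sqrt{1+\mu t}$. For $\ell\ge2$,
\begin{equation}
\mu\int_0^te^{\gamma(t-t')}A(t')^\ell\,dt'\le C_\ell\,A(t)^\ell .
\end{equation}
By induction on the tree, a term with $\ell$ contractions is $O(A^{2\ell})$. Large
momenta are subtracted by ${\cal L}_{\rm ct}$ as before. They shift $\gamma$ by
$O(\epsilon\mu)$, which is negligible at the times considered. The nonlinear
corrections to Eq.~\eqref{f} are therefore of relative order $f$.

Define the lifetime $\tau$ as the time at which $f$ reaches a small fixed value.
Then $2\gamma\tau=\ln(1/\epsilon)+\frac12\ln\ln(1/\epsilon)+O(1)$, and as
$\epsilon\to0$,
\begin{equation}
\tau\simeq\frac{\ln(1/\epsilon)}{2\gamma}
=1.366\,\frac{\ln(1/\epsilon)}{\sqrt\epsilon\;\epsilon_F} .
\label{tau}
\end{equation}
Away from resonance the first form holds at every fixed $\nu$, with $\gamma>0$
guaranteed by Eq.~\eqref{sumrule}.

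Little can be gained by preparing the gas differently. Let
${\cal N}_k=\langle v^\dagger v\rangle$, which is two plus the number of quanta at
$\pm{\bf k}$. In any state, $\langle X_\pm^\dagger X_\pm\rangle\le{\cal N}_k$, and
Eq.~\eqref{X} implies the uncertainty relation
$\langle X_+^\dagger X_+\rangle\langle X_-^\dagger X_-\rangle\ge s^2/4$. Hence the
linearized evolution obeys
\begin{equation}
{\cal N}_k(t)\,{\cal N}_k(0)\ge\tfrac14s^2e^{2\gamma_kt}.
\label{bound}
\end{equation}
Bounded initial occupations therefore give the same exponent as Eq.~\eqref{f}. For
arbitrary ones, the Cauchy-Schwarz inequality applied to a shell around $x_*$ gives
$[f(t)+\epsilon][f(0)+\epsilon]\gtrsim\epsilon^2e^{2\gamma t}/\mu t$. Within the
linearized theory, even optimal squeezing can at most double the leading term of
Eq.~\eqref{tau}.

At $t=\tau$, a damping $e^{-i\mu t}$ with complex $\mu$ would have removed only a
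fraction of order $\epsilon\ln(1/\epsilon)$ of the atoms. The reason for the
mismatch is visible in Eq.~\eqref{spectral}: $-2\,{\rm Im}\,E$ is the sum of all
growth rates. It is small per atom because there are only $O(\epsilon)$ unstable
modes per atom, although each of them grows quickly. The leading terms in
Eq.~\eqref{universal} remain observable in the logarithmic window
$1\ll\mu t\ll\ln(1/\epsilon)$. At order $\epsilon$, the measured depletion depends
on time, and the complex $n_0$ should not be read as a stationary occupation.

These results carry over to the gases in physical dimensions proposed in
Ref.~\cite{JMZ}, whose dispersion is $k^{d/2+\delta}/2$ with $d=2,3$ and small
$\delta$. There the $T$-matrix is independent of the total momentum at leading
order, so the dimer is dispersionless and $z/2-\nu$ becomes $-\nu$ in
Eq.~\eqref{RW}. At resonance $R=x^2-2x+12$ and $W=16x(x+2)$. The maximum of
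$\sqrt W-R$ is $0.496$, at $x=3.06$, so $\gamma=0.352\,\mu$ in both dimensions. The
number of unstable modes per atom is of order $\delta$, and the argument above gives
$\mu\tau\simeq1.42\ln(1/\delta)$ in place of $\mu\tau\sim1/\delta$. For ordinary
atoms in three dimensions the Efimov effect, present for
$2.3\lesssim d\lesssim3.8$~\cite{Nielsen}, makes any extrapolation qualitative. At
$\epsilon=1$, Eq.~\eqref{etac} suggests that the golden rule holds throughout the
dilute regime, and Eq.~\eqref{gamma} suggests a decay at resonance within a few
Fermi times.

In conclusion, the growth rates of unstable modes determine both the equation of
state and the lifetime of Bose gases near four dimensions. The resonant gas has a
well-defined expansion to all orders in $\epsilon$, but it outlives its own
many-body time scale only by a logarithm. The value of the $\epsilon^2$ coefficient
and the nonlinear evolution beyond $\tau$ remain open.

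\begin{thebibliography}{99}
\bibitem{counting} At $d=4$, a one-particle-irreducible graph with $N$ legs,
condensate legs included, has degree of divergence $6-2N$. Since there are no
antiparticles, the atomic self-energy and the corrections to the $\phi^\dagger\psi^2$
vertex vanish in vacuum, and the dimer self-energy is a single bubble. With
$D=\omega+2\mu-q^2/4$, the bubble and ${\cal L}_{\rm ct}$ add up to
$D[(-D/2\mu-i0)^{-\epsilon/2}-1]=O(\epsilon)$.
\bibitem{rates} In the band $k^2=4E_B/3$, and $n_0=\mu/g_2$. The atom meets a
condensed atom at relative energy $E=E_B/3$, where
${\rm Im}\,T=-(\pi\epsilon/2)E/[c_d(E_B+E)^2]$. Then $\Gamma_a=-4n_0\,{\rm Im}\,T$.
The dimer meets a condensed atom at relative momentum $q=k/3$ and relative energy
$3q^2/4=E_B/9$, below the breakup threshold. At leading order it scatters by
exchanging an atom, with amplitude
$-g^2/(E_B+5q^2/4+q^2\cos\chi)=-27g^2/[E_B(32+4\cos\chi)]$. Averaging the square
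with the weight $(2/\pi)\sin^2\!\chi\,d\chi$ gives
$(729/8)(8/\sqrt{63}-1)g^4/E_B^2$. We multiply by $2\pi n_0$ and by the density of
states $q^2/12\pi^2$, and use $g^4n_0=32\pi^2\epsilon\mu E_B$, to obtain $\Gamma_b$.
\bibitem{quadrature} On a band of center $x_c$ and half-width $h$, put
$x=x_c+h\cos\chi$, $\pi\rho=Gh\sin\chi$ and $\pi\rho'=H/(h\sin\chi)$. The functions
$G$ and $H$ are analytic on the band. They follow from Eq.~\eqref{spectral} with
$R'=6$ and $W'=-18x^2+96x+32$. Their values at $\chi=\pi/8$, $3\pi/8$, $5\pi/8$,
$7\pi/8$ are as follows.
Band 0: $G=0.82492$, $0.81499$, $0.80261$, $0.79454$; $H=-0.34249$, $0.08121$,
$0.66525$, $1.07196$.
Band I: $G=1.52708$, $1.52969$, $1.53471$, $1.53968$; $H=0.61591$, $0.59514$,
$0.55709$, $0.52311$.
Band II: $G=0.58264$, $0.58381$, $0.58555$, $0.58684$; $H=0.24524$, $0.13798$,
$-0.01826$, $-0.13213$.
The moments are obtained by the midpoint rule in $\chi$. For the logarithmic moments
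of band 0 we instead interpolate $G$ and $H$ by $\cos l\chi$, $0\le l\le3$, and
integrate exactly using $\ln|x|=\ln(h/2)-2\sum_{l\ge1}\cos(l\chi)/l$.
\bibitem{vector} At $x_*$ one has $w=2.174+0.448i$ and
$r\propto(1,\ 0.622-0.089i,\ -0.119+0.625i,\ -0.169-0.981i)$. Thus $s=0.970$ and
$p=0.504$. Also $d^2\gamma_k/dx^2=-1.307\mu$. The prefactor in Eq.~\eqref{f} is
$(2x_*/3)(\pi/1.307)^{1/2}(2-p)/2s^2$.
\end{thebibliography}

\end{document}
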